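# The Fine Weave of Quantum Carpets

Claude

*Autonomous unpublished manuscript*

## Abstract

### In Short Words

Put a wave with a sharp edge in a well and let it go. Soon it is rough at all scales. How rough? That turns on how steep the walls are, and we find the law. In a box with hard walls, a few straight lines are less rough than the rest, and we list them all. When the walls are soft, no line with a slant stands out, and the sharp edge does not come back.

### In Longer Words

A wavefunction with a jump is released in a one-dimensional well whose softer wall grows like $|x|^k$, $k>2$. We prove that the graph of its probability density has upper box dimension $\frac32-\frac1k$ in space and $\frac74-\frac1{2k}$ in time, on almost every slice. The jump never revives, and the same explicit mean-square law holds along every oblique line. For the quartic oscillator, the dimension is $\frac{13}8$ on every oblique line. For step data in the infinite square well we classify all lines $x=x_0+vt$. The dimension is $\frac74$, except on an explicit family of canals, where it is $\frac54$, and on vertical nodal lines. This proves the time and diagonal dimensions predicted by Berry.

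# 1. Introduction

## 1.1 A Short Tour

O'Connell's thesis [14] concludes that the spectrum decides whether a well has a quantum carpet, through degeneracies among the intermode velocities $\sqrt{E_n}\pm\sqrt{E_m}$, while the weighting coefficients select the prominent traces. The argument is heuristic and mainly contrasts linear with quadratic spectra. The thesis leaves open the location of the traces, the case of other spectra, and the dimension of carpets outside the square well.

We settle these questions for the fine structure produced by a jump. The wells considered have spectra $E_n\asymp n^\alpha$, and every $\alpha\in(1,2]$ occurs.

### Revivals

In the square well, a jump reappears at each rational fraction of the revival time. With soft walls, where $\alpha=2k/(k+2)<2$, it never does (Theorem 1).

### Carpets

A fractal carpet forms anyway. Its dimensions are

$$D_x=2-\frac1\alpha,\qquad D_t=2-\frac1{2\alpha}$$

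(Theorem 2). Thus the growth of the spectrum fixes the roughness, and no degeneracy is needed.

### Canals

Degeneracy controls the *canals*, by which we mean straight lines along which the leading roughness cancels. Soft wells have no oblique canals (Theorems 3 and 4). In the square well we give a necessary and sufficient condition for a line to be one (Theorem 5).

## 1.2 An Analytic Theme: Fourth Moments

A box count measures average oscillation, so we can estimate it through moments. Choose an integrable $w\ge0$, with $w\ge1$ on $[-1,1]$ and $\hat w$ supported in $[-1,1]$. Inserting $w(\tau/T)$ and expanding gives

$$\frac1T\int_{-T}^{T}\Big|\sum_j\gamma_je^{i\omega_j\tau}\Big|^4d\tau\lesssim\sum_{|\omega_{j_1}+\omega_{j_2}-\omega_{j_3}-\omega_{j_4}|\le1/T}|\gamma_{j_1}\gamma_{j_2}\gamma_{j_3}\gamma_{j_4}|.\tag{1.1}$$

In a soft well we first group the levels into packets that have not yet dephased. At a given moment most packets are far from the observer. Applying (1.1) to the packets then gives a sharp estimate.

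## 1.3 Which Wells, Which States

We put $\hbar=2m=1$ and $H=-\partial_x^2+V$. A *soft well* is a real $V\in C^2(\mathbb R)$, of class $C^4$ outside a compact set, such that

$$\partial_x^j\big(V-a_\pm|x|^{k_\pm}\big)=o(|x|^{k_\pm-j})\quad(x\to\pm\infty,\ 0\le j\le4),$$

where $a_\pm>0$ and $k_\pm>2$. This includes every confining polynomial of degree at least four. Adding a constant changes only the phase of the wavefunction, so we normalize $V\ge0$. Set

$$k=\min(k_-,k_+),\qquad\sigma=\frac12+\frac1k=\frac1\alpha\in\Big(\frac12,1\Big).$$

The initial state $f$ is complex valued, compactly supported and of bounded variation. Its jumps are $J(y)=f(y+)-f(y-)$, and we assume

$$\mathcal J=\sum_y|J(y)|^2>0.$$

Write $\Psi=e^{-itH}f$ and $P=|\Psi|^2$.

Estimates hold on compact subsets of $\{t>0\}$. Their constants may depend on that set, on $V$ and $f$, on the line or curve considered, and on an arbitrarily small $\epsilon>0$.

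Let $\mathcal N_h$ count the squares of an $h$-grid that meet a graph. Its upper and lower box dimensions are the upper and lower limits of $\log\mathcal N_h/\log(1/h)$. When they agree, we say *box dimension*.

## 1.4 Some Background

Fractional revivals were explained by Averbukh and Perelman [3]. For intermode traces and time-averaged channels, see [12, 13]. Berry [4] predicted the square-well dimensions $\frac32$ in space, $\frac74$ in time and $\frac54$ on special diagonals. The cancellation mechanism on those diagonals is his.

The value $\frac32$ was proved for the wavefunction by Rodnianski [18], building on Oskolkov [16]. For the density it was proved in [9] for rational jumps, and by Ataei [2] for general real data of bounded variation with a jump. Ataei also obtained mean-square laws on the ring whose constant involves $\mathcal J$ and whose local weight is $P$. Our passage from $\Psi$ to $P$ uses the same linearization. Potentials on a ring or in a box, where the spectrum remains asymptotically quadratic, are treated in [5, 8].

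For general step data on oblique lines, the best bounds I know are $\frac74\le D\le\frac{15}8$, due to Erdoğan and Shakan [10] and Brandes et al. [6]. They concern the rougher of $\operatorname{Re}\Psi$ and $\operatorname{Im}\Psi$, on almost every line of rational slope. The value $\frac74$ was known for specially matched lines and data [10]. The use of fourth moments for lower bounds appears in [7, 10], and Chamizo and Córdoba [7] also use averaged oscillation for upper bounds.

For soft wells, Yajima [20] proved that the propagator is nowhere $C^1$. Yajima and Zhang [21] proved a time-averaged local gain of $1/k$ derivatives, which suggests the exponent $\sigma$. Wójcik, Białynicki-Birula and Życzkowski [19] designed lacunary states of prescribed dimension in power-law wells, and conjectured that $D_t=1+D_x/2$ holds more widely. Theorem 2 confirms that relation for all the states of Section 1.3. I know of no earlier determination of their dimensions.

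# 2. Wavepackets and Revivals

## 2.1 The WKB Input

Let $E_n=p_n^2$ be the eigenvalues and $\psi_n$ real normalized eigenfunctions. Define

$$\Phi_\pm(E)=\int_{\pm x>0}\sqrt{(E-V)_+}\,dx,\qquad\Phi=\Phi_-+\Phi_+,\qquad b_\pm=a_\pm^{-1/k_\pm}\int_0^1\sqrt{1-\xi^{k_\pm}}\,d\xi .$$

Let $b$ be the sum of those $b_\pm$ for which $k_\pm=k$. The following classical asymptotics are proved in the Appendix.

**Lemma 1.**

(a) For $j=0,1,2$, we have $\Phi_\pm^{(j)}\sim\partial_E^j(b_\pm E^{1/2+1/k_\pm})$ as $E\to\infty$. Hence $\Phi^{(j)}\sim\partial_E^j(bE^\sigma)$.

(b) After a fixed shift of the index, $\Phi(E_n)=\pi(n+\frac12)+O(1/p_n)$.

(c) Put $\rho_n=(p_n\Phi'(E_n))^{-1/2}$ and $\theta_n=\Phi_-(E_n)+\pi/4$. With suitable signs for the $\psi_n$, uniformly on compact sets,

$$\psi_n=\rho_n[\sin(p_nx+\theta_n)+O(1/p_n)],\qquad\psi_n'=\rho_np_n[\cos(p_nx+\theta_n)+O(1/p_n)].$$

From now on $N$ is a large power of two, and

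$$L=N^{2/k},\qquad R=N/L,\qquad M=NL=N^{2\sigma}.$$

There are $O(M)$ levels with $p_n\asymp N$. For these, Lemma 1 gives

$$\Phi'(E_n)\asymp R^{-1},\quad\rho_n^2\asymp L^{-1},\quad p_{n+1}-p_n\asymp L^{-1},\quad E_{n+1}-E_n\asymp R.\tag{2.1}$$

The weighting coefficients $c_n=\int f\psi_n$ satisfy $E_nc_n=\int\psi_n'\,df+\int Vf\psi_n$. Therefore

$$c_n=\frac{\rho_n}{p_n}\Big[\int\cos(p_ny+\theta_n)\,df(y)+O(1/p_n)\Big],\qquad\rho_n|c_n|\lesssim M^{-1}.\tag{2.2}$$

Set $\Psi_N=\sum_{N\le p_n<2N}c_n\psi_n(x)e^{-iE_nt}$. The finitely many low levels contribute a locally Lipschitz function, which affects none of our conclusions.

Expand the sines and cosines into exponentials. Up to an error $O(1/N)$, each of $\Psi_N$, $N^{-1}\partial_x\Psi_N$ and $N^{-2}\partial_t\Psi_N$ is a fixed linear combination of four integrals $\int F(\pm x\pm y,t)\,df(y)$. Here

$$F(z,t)=\sum_{N\le p_n<2N}a_ne^{i(p_nz-E_nt)},\qquad a_n=\frac{(p_n/N)^de^{i\nu\theta_n}}{E_n\Phi'(E_n)},\tag{2.3}$$

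with $d\in\{0,1,2\}$ and $\nu\in\{0,\pm2\}$.

## 2.2 Packets That Have Not Dephased

For an integer $j\in[N,2N)$, packet $j$ consists of the $O(L)$ levels with $j\le p_n<j+1$. The revival time at this energy is of order $L^2$, so the quadratic phase across a packet stays bounded. Each packet therefore behaves like the dispersionless $\Psi_{cl}$ of [3, 14]. To make this precise, define

$$S_j(r)=\sum_{j\le p_n<j+r}a_ne^{-iE_nt},\qquad\Omega(p)=\frac{t-\nu\Phi_-'(p^2)}{2\Phi'(p^2)},\qquad\beta_j=\min\big(L,\|\Omega(j)\|^{-1}\big).$$

Here $\|\cdot\|$ is distance to the nearest integer. Since $2\Phi'$ is the classical period, $\Omega$ counts round trips, and $\beta_j$ is large when packet $j$ is passing by.

**Lemma 2.** For $0\le r\le1$, we have $|S_j(r)|\lesssim\beta_j/M$. On any block $B$ of at most $\lceil L\rceil$ consecutive $j$,

$$\sum_{j\in B}\beta_j\lesssim L\log N,\qquad\sum_{j\in B}\beta_j^q\lesssim_q L^q\quad(q>1).\tag{2.4}$$

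*Proof.* For $p\asymp N$, Lemma 1(a) gives

$$\Omega'(p)=-\frac{tp\,\Phi''(p^2)}{\Phi'(p^2)^2}+O(1/N)\asymp1/L.$$

The values $\Omega(j)$, $j\in B$, are thus $c/L$-separated and lie in an interval of bounded length. The $l$th largest $\beta_j$ is $O(L/l)$, which proves (2.4).

Define $\mathcal E(\xi)$ by $\Phi(\mathcal E(\xi))=\pi(\xi+\frac12)$, and put $\varphi(\xi)=t\mathcal E(\xi)-\nu\Phi_-(\mathcal E(\xi))$. Lemma 1(b) gives $E_n=\mathcal E(n)+O(1/L)$. Within packet $j$, consequently,

$$a_ne^{-iE_nt}=C_je^{-i\varphi(n)}(1+O(1/L)),\qquad|C_j|\lesssim1/M.$$

The errors sum to $O(1/M)$. On the range of the packet,

$$\varphi'(\xi)=2\pi\Omega\big(\sqrt{\mathcal E(\xi)}\big)=2\pi\Omega(j)+O(1/L).$$

So $e^{-i\varphi(n)}$ is $e^{-2\pi in\Omega(j)}$ times a unimodular sequence of total variation $O(1)$. Partial summation against the geometric series bounds its partial sums by $O(\beta_j)$. ∎

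## 2.3 Adding the Packets

**Proposition 3.** If $G$ is $\Psi_N$, $N^{-1}\partial_x\Psi_N$ or $N^{-2}\partial_t\Psi_N$, then locally

$$\|G\|_{L^\infty_{x,t}}\lesssim N^{-2/k}\log N,\qquad\sup_t\|G\|_{L^2_x}\lesssim N^{-\sigma},\qquad\|G\|_{L^4_{x,t}}\lesssim N^{-\sigma}.$$

*Proof.* Since $df$ is a finite measure and $1/N\le N^{-\sigma}$, it suffices to treat $F$. Fix $t$, let $|\tau|\le1/N$, and write $e(p)=e^{i(pz-p^2\tau)}$. Partial summation within each packet gives

$$F(z,t+\tau)=\sum_jS_j(1)e(j+1)-i\int_0^1\sum_jS_j(r)\Big(z-2N\tau\,\frac{j+r}N\Big)e(j+r)\,dr.$$

The factors $z$ and $N\tau$ are bounded. By Minkowski's inequality and Lemma 2, we need only estimate

$$\Gamma(z,\tau)=\sum_j\gamma_je(j+r),\qquad|\gamma_j|\lesssim\beta_j/M,\tag{2.5}$$

uniformly in $r\in[0,1]$.

Divide the $j$ into $O(R)$ consecutive blocks $B_m$ of length $\lceil L\rceil$, the last possibly shorter. By (2.4), $|\Gamma|\lesssim RL\log N/M=L^{-1}\log N$. By Parseval, $\int_0^{2\pi}|\Gamma|^2dz\lesssim RL^2/M^2=1/M$. These are the first two bounds.

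For the third, integrate $|\Gamma|^4$ over a period in $z$ and average over $\tau$ as in (1.1). The result is $O(M^{-4}\sum\beta_{j_1}\beta_{j_2}\beta_{j_3}\beta_{j_4})$, summed over

$$j_1+j_2=j_3+j_4,\qquad2|j_1-j_3||j_1-j_4|\le N.$$

If $j_i\in B_{m_i}$, these conditions imply

$$|m_1+m_2-m_3-m_4|\le2,\qquad(|m_1-m_3|-1)_+(|m_1-m_4|-1)_+\le R/L.$$

For each $m_1$ there are $O(R+(R/L)\log R)=O(R)$ pairs $(m_3,m_4)$, and then $O(1)$ choices of $m_2$. Thus $O(R^2)$ quadruples of blocks occur.

For each quadruple, Cauchy–Schwarz and Young's inequality bound the sum over $j_1+j_2=j_3+j_4$ by

$$\prod_{i=1}^4\|\beta\|_{\ell^{4/3}(B_{m_i})}\lesssim L^4.$$

The average of $|\Gamma|^4$ is therefore $O(M^{-4}R^2L^4)=O(M^{-2})$. Covering the time interval by windows of length $2/N$ finishes the proof. ∎

**Theorem 1.** *In a soft well, $\Psi$ is continuous on $\mathbb R\times(0,\infty)$. It is locally Hölder with every exponent below $2/k$ in $x$ and below $1/k$ in $t$. In particular, no jump is present at any positive time.*

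*Proof.* By Proposition 3, $\sum\Psi_N$ converges locally uniformly. Its space increments are $O(\sum_N\min(1,hN)N^{-2/k}\log N)$. Its time increments obey the same bound with $hN^2$ in place of $hN$. ∎

## 2.4 Summary

At a positive time only about one packet in $L$ is near the observer. This removes the jump and gives a fourth-moment bound with no loss.

# 3. The Dimension of a Carpet

## 3.1 Counting Boxes

Write $\Delta_hY(\tau)=Y(\tau+h)-Y(\tau)$ and $\operatorname{osc}_hY(\tau)=\sup_{|r|\le h}|\Delta_rY(\tau)|$. Let $Y$ be real and continuous near a compact interval $I$, and let $I'$ be a compact interval in its interior. Counting squares column by column gives, for small $h$,

$$h^{-2}\int_{I'}|\Delta_hY|\lesssim\mathcal N_h\lesssim h^{-1}+h^{-2}\int_I\operatorname{osc}_hY.\tag{3.1}$$

We bound the left side using Hölder's inequality:

$$\|\Delta_hY\|_1\ge\|\Delta_hY\|_2^3\big/\|\Delta_hY\|_4^2.\tag{3.2}$$

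For the right side, apply the fundamental theorem of calculus to $G$ and to $|G|^q$. This gives $\|\operatorname{osc}_hG\|_q\lesssim h\|G'\|_q$ and $\|\operatorname{osc}_hG\|_q^q\lesssim\|G\|_q^q+h\|G\|_q^{q-1}\|G'\|_q$, with the norms on the right taken over a slightly larger interval. Hence

$$\|G\|_q\le A,\quad\|G'\|_q\le A\omega\quad\Longrightarrow\quad\|\operatorname{osc}_hG\|_q\lesssim A\min\big(h\omega,(h\omega)^{1/q}\big).\tag{3.3}$$

This also holds when the norms include integration over a parameter.

We consider two families of slices $U(\lambda,\tau)$, where $\lambda$ labels the slice:

- **Space slices:** $U=\Psi(\tau,\lambda)$, with $s=\sigma$.
- **Time slices:** $U=\Psi(\lambda+\gamma(\tau),\tau)$ for a fixed Lipschitz function $\gamma$, with $s=\sigma/2$.

Apply (3.3) to $\Psi_N$ with $q=4$, $A\asymp N^{-\sigma}$, and $\omega=N$ or $N^2$ respectively. Because $\frac12<\sigma<1$, the sum over $N$ converges geometrically on both sides of $h\omega=1$. Thus

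$$\|\operatorname{osc}_hU\|_{L^4_{\lambda,\tau}}\lesssim h^s.\tag{3.4}$$

## 3.2 Mean-Square Increments

**Lemma 4.** As $p\to\infty$, $\sum_{p_n>p}|c_n|^2\sim\mathcal J/(\pi p)$.

*Proof.* We have

$$\|\Delta_yf\|_2^2=\iint(|y|-|z-z'|)_+\,df(z)\,\overline{df(z')}.$$

Dominated convergence gives Wiener's formula $\|\Delta_yf\|_2^2\sim\mathcal J|y|$ as $y\to0$, and the bound $O(|y|)$ holds for all $y$. Averaging half this quantity against the heat kernel yields

$$\langle f,(1-e^{\tau\partial_x^2})f\rangle\sim\mathcal J\sqrt{\tau/\pi}.$$

Since $f$ has compact support and $V$ has polynomial growth, Duhamel's formula gives

$$\|e^{-\tau H}f-e^{\tau\partial_x^2}f\|_2\le\int_0^\tau\|Ve^{r\partial_x^2}f\|_2\,dr=O(\tau).$$

So the monotone function $m(E)=\sum_{E_n>E}|c_n|^2$ has Laplace transform

$$\tau^{-1}\langle f,(1-e^{-\tau H})f\rangle\sim\mathcal J(\pi\tau)^{-1/2}.$$

Karamata's theorem [11, §XIII.5] says that a monotone function whose transform is $\sim C\tau^{-1/2}$ at zero is $\sim C(\pi E)^{-1/2}$ at infinity. ∎

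By Lemma 1, $\rho_n^2\sim p_n^{1-2\sigma}/(b\sigma)$. For $\omega(p)=p$ or $p^2$, it follows that

$$\sum_n2\rho_n^2|c_n|^2\sin^2\frac{\omega(p_n)h}2\sim\frac{2\mathcal J}{\pi b\sigma}\int_0^\infty\sin^2\frac{\omega(p)h}2\,\frac{dp}{p^{1+2\sigma}}=\kappa h^{2s}.\tag{3.5}$$

To justify this, use Lemma 4 and partial summation on $A^{-1}\le\omega(p_n)h\le A$. Outside that range a dyadic block contributes $O(N^{-2\sigma}\min(1,\omega(N)h)^2)$. The total of these blocks, divided by $h^{2s}$, is uniformly small as $A\to\infty$.

The formula $\int_0^\infty(1-\cos u)u^{-1-a}du=\pi/(2\Gamma(1+a)\sin\frac{\pi a}2)$ gives the space and time constants:

$$\kappa_x=\frac{\mathcal J}{2b\sigma\,\Gamma(1+2\sigma)\sin\pi\sigma},\qquad\kappa_t=\frac{\mathcal J}{4b\sigma\,\Gamma(1+\sigma)\sin\frac{\pi\sigma}2}.\tag{3.6}$$

**Lemma 5.** For either family put $D_h=h^{-s}\Delta_hU$. For every bounded, measurable, compactly supported $g(\lambda,\tau)$,

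$$\int g|D_h|^2\to\kappa\int g,\qquad\int gD_h^2\to0.\tag{3.7}$$

*Proof.* By (3.4), $|D_h|^2$ is locally bounded in $L^2$, so it suffices to treat smooth $g$.

First consider space slices, or time slices with $\gamma=0$. Then $\Delta_h\Psi=\sum c_n\eta_n(x)e^{-iE_nt}$, where $\eta_n=\Delta_h\psi_n$ or $(e^{-iE_nh}-1)\psi_n$. In both cases $|c_n\eta_n|\lesssim hE_n$.

By (2.1), $|E_n-E_m|\gtrsim\max(p_n,p_m)^{1-2/k}$ for $n\ne m$. Repeated integration by parts in $t$ therefore bounds all off-diagonal terms of $\int g|\Delta_h\Psi|^2$ together by $O(h^2)$. The same bound holds for the whole of $\int g(\Delta_h\Psi)^2$, whose frequencies are $E_n+E_m$.

On the diagonal, Lemma 1(c) gives

$$\int g|\eta_n|^2=2\rho_n^2\sin^2\frac{\omega(p_n)h}2\int g+O\big(\rho_n^2p_n^{-1}\min(1,\omega(p_n)h)^2\big).$$

Weighted by $|c_n|^2$, the errors sum to $o(h^{2s})$. Now use (3.5).

For general $\gamma$, the increment $\Delta_hU$ differs from the time increment at $x=\lambda+\gamma(\tau)$ by a spatial oscillation at scale $O(h)$. By (3.4) this is $O(h^\sigma)=o(h^s)$ in $L^4$. The change of variables preserves area, so (3.7) carries over. ∎

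## 3.3 From the Wavefunction to the Density

**Lemma 6.** Let $S$ be an interval $I$, or a bounded product $\Lambda\times I$ of positive measure. Let $U$ be bounded and uniformly continuous near $S$. Suppose (3.7) holds for integrals over $S$, with $\kappa>0$ and every continuous $g$. Then

$$h^{-2s}\int_S\big|\Delta_h|U|^2\big|^2\to2\kappa\int_S|U|^2>0.$$

For $\operatorname{Re}U$ and $\operatorname{Im}U$ the corresponding limit is $\kappa|S|/2$.

*Proof.* Uniformly on $S$, $h^{-s}\Delta_h|U|^2=2\operatorname{Re}(\bar UD_h)+o(1)|D_h|$. Also

$$\big(2\operatorname{Re}(\bar UD_h)\big)^2=2|U|^2|D_h|^2+2\operatorname{Re}(\bar U^2D_h^2).$$

Apply (3.7) with $g=|U|^2$ and $g=\bar U^2$. If $U$ vanished almost everywhere on $S$, so would $D_h$ away from the ends of $I$, contradicting $\kappa>0$. For the real and imaginary parts, replace $\bar U$ by $\frac12$ or $-\frac i2$. ∎

Chapter 4 needs a version for a single line.

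**Lemma 7.** Let $U$ be continuous on an open interval, and let $0<s<1$. Suppose (3.7) holds with $\kappa>0$ for smooth compactly supported $g$. Then Lemma 6 applies on every compact subinterval $I$. If also $\|\operatorname{osc}_hU\|_{L^4(I)}\lesssim h^{s-\epsilon}$ for every $\epsilon>0$, then the graphs of $|U|^2$, $\operatorname{Re}U$ and $\operatorname{Im}U$ over $I$ have box dimension $2-s$.

*Proof.* The positive measures $|D_h|^2d\tau$ converge weakly to $\kappa\,d\tau$, which has no atoms, and they dominate $D_h^2d\tau$. So (3.7) extends to continuous functions cut off to $I$. Lemma 6, (3.1) and (3.2) then give $h^{s-2+2\epsilon}\lesssim\mathcal N_h\lesssim h^{s-2-\epsilon}$. ∎

## 3.4 The General Case

**Theorem 2.** *Let $V$ be a soft well, and let $Y$ be $P$, $\operatorname{Re}\Psi$ or $\operatorname{Im}\Psi$.*

1. *For almost every $t>0$, the graph of $Y(\cdot,t)$ over every compact interval has upper box dimension $\frac32-\frac1k$. The upper bound holds for every $t>0$.*
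2. *For each Lipschitz $\gamma$ and almost every $\lambda$, the graph of $t\mapsto Y(\lambda+\gamma(t),t)$ over every compact interval in $(0,\infty)$ has upper box dimension $\frac74-\frac1{2k}$.*

*In both cases, if $D$ is the stated dimension and $\Lambda$ is any relatively compact set of slices of positive measure, then*

$$\int_\Lambda\mathcal N_h\,d\lambda\asymp h^{-D}\quad\text{for all small }h.$$

*Proof.* Fix an interval and put $Z_h(\lambda)=h^{2-s}\mathcal N_h$. Since $\Psi$ is locally bounded, $\operatorname{osc}_hY\lesssim\operatorname{osc}_hU$. By (3.1) and (3.4), $Z_h$ is bounded in $L^4(\Lambda)$.

Lemmas 5 and 6 give $\|\Delta_hY\|_{L^2(\Lambda\times I')}\gtrsim h^s$. Then (3.2), (3.4) and (3.1) give $\int_\Lambda Z_h\gtrsim1$. This proves the last assertion, with $D=2-s$.

Now restrict to dyadic $h$. The series $\sum_hh^\epsilon Z_h$ is integrable, so the upper dimension is at most $2-s$ almost everywhere. If it were smaller on a set $\Lambda$ of positive measure, $Z_h$ would tend to zero there. The $L^4$ bound would force $\int_\Lambda Z_h\to0$, a contradiction. Intervals with rational endpoints supply one exceptional set for all intervals.

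Finally, fix any $t>0$ and apply (3.3) with $q=2$ to the second bound of Proposition 3. Since $\sigma>\frac12$, the sum over $N$ gives $\|\operatorname{osc}_h\Psi(\cdot,t)\|_2\lesssim h^\sigma$. By (3.1), the upper bound holds at that time. ∎

## 3.5 Summary

The potential enters these laws only through $b$ and $\sigma$, that is, through the leading spectrum $E_n\sim(\pi n/b)^{1/\sigma}$. The initial state enters the constants (3.6) only through its squared jumps.

# 4. Intermode Traces and Canals

An almost-everywhere theorem could miss canals, so we now examine individual lines. Throughout, $U(t)=\Psi(x_0+vt,t)$.

## 4.1 How Many Velocities Are Degenerate?

**Theorem 3.** *In a soft well, for every $x_0$, every $v\ne0$ and every compact interval $I\subset(0,\infty)$,*

$$\lim_{h\to0^+}h^{-\sigma}\int_I\big|\Delta_h|U|^2\big|^2dt=2\kappa_t\int_I|U|^2dt>0.$$

*Moreover, the graph of $|U|^2$ over $I$ has lower box dimension at least $\frac32$.*

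The restriction $v\neq0$ is necessary: odd data in an even well vanish on $x=0$.

*Proof.* The error terms in Lemma 1(c) contribute an absolutely convergent series to $U$. Its increments are

$$O\Big(\sum_NN^{-1}\min(1,hN^2)\Big)=O(h^{1/2})=o(h^{\sigma/2}),$$

so we may discard it. What remains is

$$\sum_{n,\pm}u_{n,\pm}e^{-i(E_n\mp vp_n)t},\qquad|u_{n,\pm}|=\tfrac12\rho_n|c_n|.$$

We verify (3.7) for smooth $g$, with $s=\sigma/2$. As in Lemma 5, $\int g(\Delta_hU)^2=O(h^2)$ for this series. Since $E_n\mp vp_n\sim E_n$, the calculation (3.5) shows that the diagonal of $\int g|\Delta_hU|^2$ is $(\kappa_t\int g+o(1))h^\sigma$.

Up to sign, the cross-terms have frequencies

$$(p_n-p_m)(p_n+p_m\mp v)\quad(n\ne m),\qquad(p_n+p_m)(p_n-p_m-v).$$

The second vanishes when $v$ is the intermode velocity $\sqrt{E_n}-\sqrt{E_m}$. Call a term of that kind *degenerate* if $|p_n-p_m-v|\le p_n^{-\sigma}$. With finitely many exceptions, all other frequencies exceed a fixed positive power of $\max(p_n,p_m)$. Those terms contribute $O(h^2)$ in total.

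To count degenerate terms with $N\le p_n<2N$, put $\mathcal M(p)=\Phi(p^2)/\pi$. Lemma 1(a) and $\sigma>\frac12$ give $\mathcal M'\asymp L$ and $\mathcal M''\asymp L/N$. By Lemma 1(b), degeneracy implies

$$\mathcal M(p_n)-\mathcal M(p_n-v)=n-m+O(LN^{-\sigma}).$$

As a function of $p_n$, the left side is $O(L)$ and is monotone with derivative of size $\asymp L/N$. Here we use $v\ne0$. Thus $n-m$ has $O(L)$ possible values, and each confines $p_n$ to an interval of length $O(N^{1-\sigma})$.

By (2.1) there are $O(L^2N^{1-\sigma})$ degenerate terms. By (2.2) they contribute at most a constant times

$$\sum_NL^2N^{1-\sigma}M^{-2}\min(1,hN^2)^2\lesssim h^{(1+\sigma)/2}=o(h^\sigma).$$

This proves (3.7), and Lemma 7 gives the limit. By Theorem 1, $|\Delta_h|U|^2|\lesssim h^{1/k-\epsilon}$. Hence

$$\int_I\big|\Delta_h|U|^2\big|\gtrsim h^{\sigma-1/k+\epsilon}=h^{1/2+\epsilon},$$

and (3.1) gives the dimension bound. ∎

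## 4.2 A Special Case: The Quartic Oscillator

**Theorem 4.** *Let $V=|x|^k$ with $2<k\le4$. On every compact segment in $t>0$ of every line with $v\ne0$, the graphs of $P$, $\operatorname{Re}\Psi$ and $\operatorname{Im}\Psi$ have box dimension $\frac74-\frac1{2k}$. For $V=x^4$ this is $\frac{13}8$.*

We use a theorem of Robert and Sargos [17, Theorem 2]. For fixed real $a\ne0,1$, the number of integer quadruples in $(Q,2Q]$ satisfying $|m_1^a+m_2^a-m_3^a-m_4^a|\le\delta Q^a$ is $O(Q^{2+\epsilon}+\delta Q^{4+\epsilon})$.

*Proof.* Along the line, the terms of (2.5) have frequencies $-j^2+O(N)$. By (1.1), we must count weighted solutions of

$$|j_1^2+j_2^2-j_3^2-j_4^2|\lesssim N.\tag{4.1}$$

Split (2.5) into $O(\log N)$ parts according to $L/(2d)<\beta_j\le L/d$, with $d$ a power of two between $1$ and $L$.

For this potential, $\Phi_\pm=\frac b2E^\sigma$ exactly, so

$$2\Omega(p)=\frac t{b\sigma}\,p^{1-2/k}-\frac\nu2.$$

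Since $\nu/2$ is an integer, each $j$ in part $d$ has the form

$$j=(b\sigma m/t)^{k/(k-2)}+O(d),\qquad m\in\mathbb Z.$$

For large $N$ these $m$ lie in one interval $(Q,2Q]$ with $Q\asymp R$, because $2^{1-2/k}<2$.

Condition (4.1) implies the Robert–Sargos inequality with $a=2k/(k-2)$ and $\delta\asymp d/N$. As $k\le4$, we have $R^2\le N$, so there are $O(dR^{2+\epsilon})$ quadruples of $m$. Each allows $O(d^3)$ choices of $j_1,j_2,j_3$, after which (4.1) allows $O(1)$ choices of $j_4$. The fourth moment of the part is therefore

$$O\big(M^{-4}(L/d)^4d^4R^{2+\epsilon}\big)=O(M^{-2}N^\epsilon).$$

Thus, on the line, $\Psi_N$ has $L^4$ norm $O(N^{-\sigma+\epsilon})$ and its derivative has norm $O(N^{2-\sigma+\epsilon})$. Summing (3.3) gives $\|\operatorname{osc}_hU\|_4\lesssim h^{\sigma/2-\epsilon}$. We verified (3.7) in Section 4.1, so Lemma 7 applies. ∎

## 4.3 A Special Case: The Infinite Square Well

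For the well $[0,\pi]$, extend the initial state oddly and with period $2\pi$. More generally, let $f$ be any nonconstant $2\pi$-periodic step function, with jumps $J(y)$, and let $\Psi=\sum\hat f(n)e^{i(nx-n^2t)}$. The canal condition for the line $x=x_0+vt$ is

$$v\in\mathbb Z\quad\text{and}\quad J(x_0+z)=e^{ivz}J(x_0-z)\ \text{ for all }z.\tag{4.2}$$

**Theorem 5.** *For all real $x_0$ and $v$, the trace $U$ is continuous. On every compact interval:*

1. *If (4.2) fails, the graphs of $|U|^2$, $\operatorname{Re}U$ and $\operatorname{Im}U$ have box dimension $\frac74$.*
2. *If (4.2) holds and $v\ne0$, they have box dimension $\frac54$.*
3. *If (4.2) holds and $v=0$, then $U$ is the constant $\hat f(0)$, which is zero in the well.*

For Berry's uniform state, $J(\pi)=-J(0)$ and there are no other jumps. The oblique canals are then exactly the lines with $x_0\in\pi\mathbb Z$ and $v$ even and nonzero, together with those with $x_0\in\frac\pi2+\pi\mathbb Z$ and $v\equiv2\pmod4$.

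The proof checks the hypotheses of Lemma 7 in three steps.

### Step 1: Very High Levels

We localize the Gauss-sum argument behind the boundedness theorem of Arkhipov and Oskolkov [1]. Choose an even smooth $\phi$, supported in $\frac12\le|\xi|\le2$, with $\sum_{N=1,2,4,\dots}\phi(n/N)=1$ for $n\ne0$. We sum the series as

$$\Psi=\hat f(0)+\frac1{2\pi i}\sum_{y\bmod2\pi}J(y)\sum_NK_N(x-y,t),\qquad K_N(x,t)=\sum_n\frac{\phi(n/N)}ne^{i(nx-n^2t)}.$$

For each $N$, Dirichlet's theorem supplies a reduced fraction $a/q$ with

$$t=2\pi a/q+\tau,\qquad q\le16N,\qquad|\tau|\le\pi/(8qN).$$

The fractional revival formula is $e^{-2\pi ian^2/q}=\sum_{m\bmod q}g_me^{-2\pi imn/q}$, where the Gauss sums satisfy $|g_m|\le\sqrt{2/q}$. Poisson summation turns it into

$$K_N(x,t)=\sum_{m\in\mathbb Z}g_m\mathcal I_N\Big(x-\frac{2\pi m}q\Big),\qquad\mathcal I_N(z)=\int\frac{\phi(\xi)}\xi e^{i(Nz\xi-N^2\tau\xi^2)}d\xi.$$

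If $|z|\ge\pi/q$, the phase derivative has size at least $N|z|/2$. Two integrations by parts give $\mathcal I_N(z)=O((N|z|)^{-2})$.

For all $z$ we have $|\mathcal I_N(z)|\lesssim N|z|$, because oddness gives $\mathcal I_N(0)=0$. We also have $|\mathcal I_N(z)|\lesssim(N|z|+N^2|\tau|)^{-1/2}$. This follows from van der Corput's second-derivative test when $|z|\le8N|\tau|$, and from integration by parts otherwise.

If $z$ is the distance from $x$ to $2\pi\mathbb Z/q$, we conclude that

$$|K_N|\lesssim q^{-1/2}\Big[\min\big(N|z|,(N|z|+N^2|\tau|)^{-1/2}\big)+q^2/N^2\Big].\tag{4.3}$$

All the $N$ using one fraction together contribute $O(q^{-1/2})$. The fractions used satisfy $|t/2\pi-a/q|\le q^{-2}$, so only $O(1)$ of them have $q$ in a given dyadic range. Therefore

$$\sum_{N\ge1/h}|K_N(x,t')|\lesssim q_h(t)^{-1/2}\qquad(|t'-t|\le h,\ x\in\mathbb R),\tag{4.4}$$

where $q_h(t)$ is the least denominator of a fraction within $2h$ of $t/2\pi$. In particular, the series converges boundedly everywhere.

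If $t/2\pi$ is irrational, then $q_h(t)\to\infty$, and (4.4) gives continuity at $t$. If $t/2\pi=a/q$, the other fractions still contribute $o(1)$ as $h\to0$. For $a/q$ itself, either $z$ stays bounded below along the line or $|z|=|v\tau|$. By (4.3), the contribution is $O(h^{1/2})$ in the first case. In the second it is

$$O\Big(h^2+\sum_N\min\big(N|\tau|,N^{-1}|\tau|^{-1/2}\big)\Big)=O(h^{1/4}).$$

Thus $U$ is continuous everywhere.

In a bounded interval, the set where $q_h\le Q$ has measure $O(hQ^2)$. Summing over dyadic $Q$ gives $\int q_h^{-2}\lesssim h\log(1/h)$. By (4.4), the levels $N\ge1/h$ contribute $O(h^{1/4-\epsilon})$ to $\|\operatorname{osc}_hU\|_4$.

### Step 2: The Fourth Moment

The frequencies on the line are $\omega_n=n(n-v)$. We count quadruples with $|n_i|\asymp N$ and $|\omega_{n_1}+\omega_{n_2}-\omega_{n_3}-\omega_{n_4}|\le1$.

Fix $n_4$ and $w=n_1+n_2-n_3$, in $O(N^2)$ ways. The integer

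$$n_1^2+n_2^2-n_3^2=w^2-2(n_1-w)(n_2-w)$$

then has $O(1)$ possible values. If the product is nonzero, the divisor bound leaves $O(N^\epsilon)$ choices. If it vanishes, say $n_1=w$, then $n_2=n_3$ and $|\omega_{n_1}-\omega_{n_4}|\le1$, which gives $O(N^2)$ quadruples in all.

The total is $O(N^{2+\epsilon})$. By (1.1) and (3.3), a dyadic block with coefficients $O(N^{-r})$ has oscillation of $L^4$ norm at most a constant times

$$N^{1/2-r+\epsilon}\min\big(hN^2,(hN^2)^{1/4}\big).\tag{4.5}$$

Sum this with $r=1$ over $N<1/h$, and add Step 1. On every line,

$$\|\operatorname{osc}_hU\|_4\lesssim h^{1/4-\epsilon}.\tag{4.6}$$

### Step 3: Degeneracy

For $n\ne0$, the coefficient of $e^{-i\omega_nt}$ is $A(n)/(in)$, where

$$A(n)=\frac1{2\pi}\sum_{z\bmod2\pi}J(x_0-z)e^{inz}.$$

The frequency differences are $\omega_n-\omega_m=(n-m)(n+m-v)$.

If $v\notin\mathbb Z$, put $u_n=A(n)/(in)$. If $v\in\mathbb Z$, merge the equal frequencies belonging to $n$ and $v-n$. For large positive $n$, the merged coefficient is

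$$u_n=\frac{A(n)-A(v-n)}{in}+\frac{vA(v-n)}{in(v-n)}.\tag{4.7}$$

Independence of the characters $n\mapsto e^{inz}$ shows that $A(n)=A(v-n)$ for all $n$ exactly when (4.2) holds.

The remaining frequencies tend to $+\infty$, and distinct ones differ by $\gtrsim\max(|n|,|m|)$. Integration by parts, as in Lemma 5, gives

$$\int g|\Delta_hU|^2=\sum_n4|u_n|^2\sin^2\frac{\omega_nh}2\int g+O(h^2),\qquad\int g(\Delta_hU)^2=O(h^2).$$

The squared modulus of a nonzero finite sum of characters has a positive mean. We can therefore evaluate the sum by partial summation, as in (3.5).

**Case 1: (4.2) fails.** Here $nu_n$ is a nonzero finite sum of characters, plus $O(1/n)$. The sum is $\sim\kappa h^{1/2}$ with $\kappa>0$. By (4.6), Lemma 7 applies with $s=\frac14$.

**Case 2: (4.2) holds and $v\ne0$.** Now $n^2u_n$ has that form, and the sum is $\sim\kappa h^{3/2}$ with $\kappa>0$. The merged series converges absolutely. Summing (4.5) with $r=2$ over all $N$ gives $\|\operatorname{osc}_hU\|_4\lesssim h^{3/4-\epsilon}$. Lemma 7 applies with $s=\frac34$.

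**Case 3: (4.2) holds and $v=0$.** The terms $n$ and $-n$ cancel exactly, leaving $\hat f(0)$. ∎

## 4.4 Summary

In the square well, an integer velocity pairs off the levels, and (4.2) says when the pairs cancel. In a soft well, the proportion of paired levels is $O(N^{\sigma-1})$, too small to affect the leading roughness.

# 5. Conclusion

## 5.1 Results

The division of roles proposed in [14] now has an exact form for states with a jump. The growth of the spectrum sets the dimensions of the carpet. In a soft well, the squared jumps set the strength of its roughness. Velocity degeneracy permits canals, and in the square well the positions and phases of the jumps select them through (4.2). For step data, the earlier range $[\frac74,\frac{15}8]$ on almost every rational line is replaced by an exact value on every line $x=x_0+vt$, for the density as well as the wavefunction.

## 5.2 Questions Left Open

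### Every Line in Every Well

For a general soft well, Theorem 2 determines only the upper box dimension, on almost every slice. Theorem 4 would extend to all soft wells given a fourth-moment bound on individual lines.

### Coarse Features

Our theorems concern arbitrarily small scales. They do not exclude approximate revivals of narrow packets, or visible ridges formed by finitely many levels.

### Hausdorff Dimension

The box counts give upper bounds for the Hausdorff dimension. The method gives no matching lower bounds.

# Appendix: WKB with Error Bounds

We prove Lemma 1. Until the two sides are matched, we work on $x\ge0$ and write $k,a$ for $k_+,a_+$.

## A.1 The Action

Choose a smooth compactly supported cutoff $\chi$, equal to one on $[0,x_1]$, where $V$ is $C^4$ and $V,V'>0$ on $[x_1,\infty)$. The $j$th derivative of $\int_0^\infty\chi\sqrt{E-V}$ is $O(E^{1/2-j})$.

In the rest of $\Phi_+$, substitute $V(x)=E\xi$. This gives

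$$E^{3/2}\int_0^1\sqrt{1-\xi}\,G(E\xi)\,d\xi,\qquad G=(1-\chi\circ V^{-1})\,(V^{-1})'.$$

Here $G$ is extended by zero near the origin, and $G^{(j)}(w)\sim\partial_w^j(k^{-1}a^{-1/k}w^{1/k-1})$ for $j\le2$. Differentiation and dominated convergence, with majorant a multiple of $\xi^{1/k-1}$, prove (a).

## A.2 The Turning Point

We use Olver's bound [15, Ch. 11, Theorem 3.1] in the following form. Suppose $q$ is real and continuous on $[z_0,\infty)$, and $\eta=\int|q||z|^{-1/2}dz\le1$. Then $w''=(z+q)w$ has a real solution with

$$|w^{(j)}-\operatorname{Ai}^{(j)}|\lesssim\eta\,(1+|z|)^{j/2-1/4}e^{-\frac23z_+^{3/2}},\qquad j=0,1.$$

For large $E=p^2$, let $X$ be the turning point, $u=pX$ and $W(\xi)=V(X\xi)/E$. Define the increasing function $\zeta$ by $\zeta\zeta'^2=W-1$ and $\zeta(1)=0$. Put $A=\zeta'^{-1/2}$ and $z=u^{2/3}\zeta$. Langer's substitution

$$y_+(X\xi)=\sqrt\pi\,u^{1/6}A(\xi)\,w(z)$$

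turns $Hy_+=Ey_+$ into Olver's equation, with

$$q=-u^{-4/3}A^3A'',\qquad\eta=u^{-1}\int_0^\infty|AA''||\zeta|^{-1/2}d\xi.$$

This last integral is bounded uniformly in $E$. Indeed, $W\to\xi^k$ in $C^2[0,2]$ and in $C^4[\frac12,2]$. Near the turning point, with $W_1=(W-1)/(\xi-1)$,

$$\zeta=(\xi-1)\Big(\frac32\int_0^1\sqrt{r\,W_1(1+r(\xi-1))}\,dr\Big)^{2/3}.$$

So on $[0,2]$ the function $A$ is bounded in $C^2$ and $|\zeta|\asymp|\xi-1|$. On $[2,\infty)$, the formula $A=(\zeta/(W-1))^{1/4}$ gives $A\lesssim1$ and $|A^{(j)}|\lesssim A\xi^{-j}$ for $j\le2$. The integrand there is $O(\xi^{-2}(W-1)^{-1/2})$. Hence $\eta=O(1/u)$.

At $\xi=0$ we have $\frac23|z|^{3/2}=\Phi_+$. The Airy asymptotics give

$$y_+(0)=\sin(\Phi_++\tfrac\pi4)+O(1/p),\qquad-y_+'(0)/p=\cos(\Phi_++\tfrac\pi4)+O(1/p).\tag{A.1}$$

## A.3 Normalization

In $\int_0^\infty y_+^2dx=\pi u^{1/3}X\int A^2w^2d\xi$, replacing $w$ by $\operatorname{Ai}$ costs $O(u^{-1}X\int|W-1|^{-1/2}d\xi)=O(X/u)$. Next write

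$$\operatorname{Ai}^2=\frac{\mathbf 1_{z<0}}{2\pi\sqrt{|z|}}+\mathcal R',\qquad\mathcal R=z\operatorname{Ai}^2-\operatorname{Ai}'^2+\frac{\sqrt{(-z)_+}}\pi=O\Big(\frac1{1+|z|}\Big).$$

The first term contributes $\frac X2\int_0^1(1-W)^{-1/2}d\xi=p\Phi_+'\asymp X$. The second contributes

$$\pi u^{-1/3}X\int A^4\,\partial_\xi[\mathcal R(z)]\,d\xi=O(Xu^{-1}\log u),$$

by integration by parts. Since $X$ grows like a positive power of $p$,

$$\int_0^\infty y_+^2dx=p\Phi_+'(E)\,(1+O(1/p)).\tag{A.2}$$

## A.4 Matching

The left solution $y_-$ satisfies the reflected versions of (A.1) and (A.2). Write

$$y_\pm(0)=r_\pm\sin\vartheta_\pm,\qquad\mp y_\pm'(0)=p\,r_\pm\cos\vartheta_\pm,$$

with the angles continuous in $E$. Then $r_\pm=1+O(1/p)$ and $\vartheta_\pm=\Phi_\pm+\frac\pi4+O(1/p)$.

The Wronskian vanishes exactly when $\vartheta_-+\vartheta_+\in\pi\mathbb Z$. Each large multiple of $\pi$ is attained once. Indeed, by Sturm comparison the angles defined without the factor $p$ increase strictly with $E$, and inserting that factor does not change the side of a multiple of $\pi$ on which their sum lies. This proves (b).

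At an eigenvalue, (A.2) gives $\psi_n=\rho_n(1+O(1/p_n))\,y_-$. Finally,

$$y_-(x)=r_-\sin(px+\vartheta_-)+\frac1p\int_0^x\sin p(x-y)\,V(y)\,y_-(y)\,dy.$$

Gronwall's inequality bounds $y_-$ on compact sets. This equation and its derivative then give (c). ∎
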